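# A short proof of the Gröbner basis theorem for $(x_1^2,\dots,x_n^2,(x_1+\dots+x_n)^k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jonsson Kling, Lundqvist, Mohammadi, Orth and Sáenz-de-Cabezón showed that, in characteristic zero, the reduced Gröbner basis of this ideal consists of the squares and certain elementary symmetric polynomials, counted by convolutions of Catalan numbers. We give a short proof from the definitions. It uses the identity $(1+x)(1-x)=1$, valid when $x^2=0$, twice. The first use puts the proposed polynomials in the ideal. The second shows that no leading monomial is missing. No linear system, Hilbert series, dimension count or S-polynomial is needed. The same proof gives a version over every field.

## 1. The theorem

Let $K$ be a field, let $n\ge1$ and $k\ge2$, and put
$$R=K[x_1,\dots,x_n],\qquad \ell=x_1+\dots+x_n,\qquad I=(x_1^2,\dots,x_n^2,\ell^k).$$
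Write $[m]=\{1,\dots,m\}$ and $x_S=\prod_{i\in S}x_i$. For $V\subseteq[n]$, let $e_d(V)$ be the sum of the $x_S$ over all $d$-element subsets $S\subseteq V$. Put $e_d=e_d([n])$.

Call a nonempty set $A\subseteq[n]$ *critical* if $\max A=2|A|-k$. Let $\mathcal A$ be the family of inclusion-minimal critical sets. For $A\in\mathcal A$ with $|A|=d$, put
$$V_A=A\cup\{2d-k+1,\dots,n\},\qquad g_A=e_d(V_A).$$
Then $|V_A|=n-d+k$, so $g_A$ has $\binom{n-d+k}{d}$ terms. From $d\le\max A\le n$ we get $k\le d\le k+\lfloor (n-k)/2\rfloor$. Let
$$G=\{x_1^2,\dots,x_n^2\}\cup\{g_A: A\in\mathcal A\}.$$

Fix any term order that ranks the variables in blocks,
$$\{x_1,\dots,x_k\}\succ\{x_{k+1},x_{k+2}\}\succ\{x_{k+3},x_{k+4}\}\succ\cdots,$$
with an arbitrary ranking inside each block. In other words,
$$x_a\succ x_b\quad\text{whenever } a\le 2j-k<b \text{ for some integer } j\ge k. \tag{$*$}$$
Every term order with $x_1\succ\dots\succ x_n$ qualifies. Since $I$ is symmetric, relabelling the variables covers all term orders.

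Recall that a finite subset of an ideal is a *Gröbner basis* if the leading monomial of every nonzero element of the ideal is divisible by the leading monomial of a member. It is *reduced* if its members are monic and no monomial of one member is divisible by the leading monomial of another.

**Theorem A** ([1, Theorem A and Theorem 2.21]). *Let $K$ have characteristic zero.*

1. *$G$ is the reduced Gröbner basis of $I$, and $g_A$ has leading monomial $x_A$.*
2. *For $d\ge k$, the number of $A\in\mathcal A$ with $|A|=d$ is zero if $2d-k>n$. Otherwise it is*
$$\sum_{r_1+\dots+r_k=d-k}C_{r_1}\cdots C_{r_k},$$
*where $C_0,C_1,\dots$ are the Catalan numbers.*

In the terminology of [1], this sum is the $(k-1)$-fold convolution of the Catalan numbers.

### Previous proofs

The proof in [1] shows that $g_A\in I$ by writing it with unknown coefficients and reducing the resulting equations to a triangular system of binomial sums. It then counts, through lattice paths, the monomials of each degree that avoid the proposed leading monomials. Comparing this count with Fröberg's lower bound determines the Hilbert series of $R/I$, and hence the initial ideal.

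Jonsson Kling, Lundqvist, Mohammadi and Orth [2] extended the theorem to arbitrary powers of the variables. Their proof also rests on a count, made with a reflection map on lattice paths. These are the two proofs of the theorem for all $k$ that I know.

Booth, Singh and Vraciu [3] independently found the reverse lexicographic initial ideal for $k=2$. They take the Hilbert function from Stanley's Lefschetz theorem and match it by a double induction. Earlier, Bergeron, Mootoo and Vyas [4] treated $k=1$ in the lexicographic order. Hegedűs and Rónyai [5] and Friedl, Hegedűs and Rónyai [6] found Gröbner bases for closely related inhomogeneous ideals, namely the vanishing ideals of one or several consecutive layers of $\{0,1\}^n$.

### What is new

The contribution of this note is the proof, which simplifies both main steps.

* The linear system is replaced by a one-line identity (Lemma 1).
* The monomial count and the Hilbert series bound are removed. For each squarefree monomial divisible by no $x_A$, one substitution shows directly that it is not a leading monomial (Lemma 2).

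The proof treats all the orders $(*)$ at once and quotes no result from the papers above. It also works in every characteristic, in the following form. Put
$$J=(x_1^2,\dots,x_n^2)+(e_m: m\ge k).$$

**Theorem B.** *Over every field, Theorem A holds with $J$ in place of $I$.*

To see that this contains Theorem A, let $B=R/(x_1^2,\dots,x_n^2)$. This graded algebra has the squarefree monomials as a basis, and $\ell^m=m!\,e_m$ in $B$. Hence $I\subseteq J$ always, and $I=J$ in characteristic zero.

## 2. Proof of Theorem B

Put
$$E=\prod_{i=1}^n(1+x_i)=e_0+e_1+\dots+e_n.$$

**Lemma 1.** *If $A\in\mathcal A$, then $g_A\in J$.*

*Proof.* Let $d=|A|$. The set $W=[n]\setminus V_A$ has $d-k$ elements. In $B$ we have $(1+x_i)(1-x_i)=1$, so
$$\prod_{i\in V_A}(1+x_i)=E\prod_{i\in W}(1-x_i).$$
The degree $d$ part of this identity is
$$g_A=\sum_{j=0}^{d-k}(-1)^j e_j(W)\,e_{d-j}\qquad\text{in }B. \tag{1}$$
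Every index $d-j$ is at least $k$, so $g_A\in J$. ∎

**Lemma 2.** *If $S\subseteq[n]$ contains no critical set, then no element of $J$ has leading monomial $x_S$.*

*Proof.* Write $S=\{s_1<\dots<s_d\}$ and put $s_0=0$. We first note that
$$s_j>2j-k\qquad(0\le j\le d). \tag{2}$$
This is clear for $j=0$. If it holds for $j-1$, then $s_j\ge s_{j-1}+1\ge 2j-k$, and $s_j=2j-k$ would make $\{s_1,\dots,s_j\}$ critical.

For $k\le j\le d$, inequality (2) shows that $[2j-k]$ contains at most $j-1$ elements of $S$, and so at least $j-k+1$ elements of $[n]\setminus S$. We can therefore choose, one after another, distinct $t_k,\dots,t_d\in[n]\setminus S$ with $t_j\le 2j-k<s_j$. (If $d<k$, there is nothing to choose.) By $(*)$, we have $x_{t_j}\succ x_{s_j}$.

Define a homomorphism of graded $K$-algebras $\varphi:R\to B$ by
$$x_s\mapsto x_s\quad(s\in S),\qquad x_{t_j}\mapsto -x_{s_j}\quad(k\le j\le d),$$
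sending all other variables to $0$. It kills every $x_i^2$. In $\varphi(E)$, the factors $1+x_{s_j}$ and $1-x_{s_j}$ cancel for $j\ge k$, leaving
$$\varphi(E)=\prod_{j=1}^{\min(d,\,k-1)}(1+x_{s_j}).$$
This has degree less than $k$, so $\varphi(e_m)=0$ for all $m\ge k$. Thus $\varphi(J)=0$.

On the other hand, $\varphi$ sends each variable to zero or, up to sign, to a variable that is no larger. So it sends each monomial $u$ to zero or to $\pm v$ for a squarefree monomial $v\preceq u$. Also $\varphi(x_S)=x_S$. If $f\in R$ has leading monomial $x_S$, then the coefficient of $x_S$ in $\varphi(f)$ is therefore the leading coefficient of $f$. Hence $\varphi(f)\ne0$, and $f\notin J$. ∎

**Proof of part 1.** Let $A\in\mathcal A$ and $d=|A|$. Every monomial of $g_A$ other than $x_A$ arises from $x_A$ by replacing variables of index at most $2d-k$ with equally many of index greater than $2d-k$. By $(*)$, the leading monomial of $g_A$ is $x_A$.

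By Lemma 1, $G\subseteq J$. By Lemma 2, the leading monomial of a nonzero element of $J$ is divisible by some $x_i^2$ or by some $x_A$ with $A\in\mathcal A$. So $G$ is a Gröbner basis of $J$.

Its members are monic. No square divides a monomial of any $g_A$, and no $x_A$ divides any $x_i^2$, since $|A|\ge k\ge2$. Finally, suppose that $A,A'\in\mathcal A$ and that $x_{A'}$ divides a monomial of $g_A$. Then $|A'|\le|A|$, so $\max A'\le\max A$, and
$$A'\subseteq V_A\cap[\max A]=A.$$
Minimality gives $A'=A$. So $G$ is reduced. ∎

**Proof of part 2.** There is no critical set of size $d$ if $2d-k>n$, so assume $2d-k\le n$. A set $A=\{a_1<\dots<a_d\}$ lies in $\mathcal A$ exactly when
$$a_d=2d-k\qquad\text{and}\qquad a_j>2j-k\quad(1\le j<d). \tag{3}$$
The inequalities are necessary by (2), applied to $A\setminus\{a_d\}$. They imply minimality because a $j$-element subset of $A$ has maximum at least $a_j$.

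Encode $A\subseteq[2d-k]$ as a walk of $2d-k$ steps from height $0$. Step $i$ goes up by one if $i\in A$, and down by one otherwise. The height after the $j$-th up-step is $2j-a_j$. So (3) says that the walk first reaches height $k$ at its last step. Such a walk has $d-k$ down-steps.

Cut the walk at its first visits to the heights $1,\dots,k-1$. This gives $k$ pieces, each an arbitrary upside-down Dyck path followed by one up-step. There are $C_r$ such pieces with $r$ down-steps, and the formula follows. ∎

This completes the proof of Theorem B, and hence of Theorem A.

**Example.** Let $n=5$ and $k=2$. Then $\mathcal A=\{\{1,2\},\{1,3,4\},\{2,3,4\}\}$. Modulo the squares, formula (1) reads
$$g_{\{1,2\}}=e_2,\qquad g_{\{1,3,4\}}=e_3-x_2e_2,\qquad g_{\{2,3,4\}}=e_3-x_1e_2.$$
For $S=\{1,3,5\}$, the substitution of Lemma 2 is
$$(x_1,x_2,x_3,x_4,x_5)\mapsto(x_1,-x_3,x_3,-x_5,x_5).$$
It sends $\ell^2$ to $x_1^2=0$, fixes $x_1x_3x_5$, and raises no monomial. So $x_1x_3x_5$ is not the leading monomial of any element of $I$.

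## 3. Complements

Nothing in this section is needed for the proof above.

**The case $k=1$.** The assumption $k\ge2$ was used only to see that no $x_A$ divides a square. For $k=1$, the only exception is $A=\{1\}$. So in that case the reduced Gröbner basis is $G\setminus\{x_1^2\}$.

**Positive characteristic.** Theorem B shows exactly when the statement about $I$ itself remains true.

**Corollary.** *Let $2\le k\le n$, and let $K$ have characteristic $p>0$. Then $G$ is the reduced Gröbner basis of $I$ if and only if $p>(n+k)/2$.*

*Proof.* A Gröbner basis generates its ideal, so by Theorem B we must decide when $I=J$.

If $p>(n+k)/2$, every $e_m=e_{d-j}$ in (1) has $k\le m<p$ and equals $\ell^m/m!$ in $B$. So $G\subseteq I$ and $I=J$.

If $p\le k$, then in $B$ we have $\ell^k=0$ but $e_k\ne0$. So $I\ne J$.

If $k<p\le(n+k)/2$, then $\ell^{p-k}$ annihilates the image of $I$ in $B$, because $\ell^p=0$ there. But the relation $\ell e_m=(m+1)e_{m+1}$ in $B$ gives
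$$\ell^{p-k}e_p=(p+1)(p+2)\cdots(2p-k)\,e_{2p-k}\ne0,$$
since $2p-k\le n$. So $e_p\in J\setminus I$. ∎

**Sources of the ideas.** The basis $G$ and the encoding of $\mathcal A$ by lattice paths are taken from [1]. The decomposition at first visits is classical. Dividing $\prod(1+x_i)$ by some of its factors is a standard device for ideals generated by elementary symmetric polynomials; compare [7].

For $d\ge k$, taking the coefficient of $x_S$ in $\varphi(f)$ amounts to pairing $f$, coefficient by coefficient, with
$$x_{s_1}\cdots x_{s_{k-1}}\prod_{j=k}^{d}(x_{s_j}-x_{t_j}).$$
This is a monomial times a two-row Specht polynomial. Such products of differences are classical in design theory [8], and they are used in the study of Lefschetz properties in [9]. The last step of Lemma 2 adapts the familiar triangularity argument for standard Specht polynomials.
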